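\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bZ}{\mathbb Z}
\allowdisplaybreaks

\begin{document}
\title[Burkholder and Davis inequalities for splines]{The inequalities of Burkholder and Davis for orthogonal spline systems with arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orthonormal spline system, tensor product, weak type inequality, square function}
\subjclass[2020]{42C10, 42B25, 41A15}
\begin{abstract}
We show that Burkholder's weak type $(1,1)$ inequality for sign changes and Davis's $L^1$ inequality between maximal and square function hold for orthogonal spline series of any order and in any dimension, with no assumption on the position of the knots. In particular, orthonormal tensor spline systems are always unconditional in $L^p$ for $1<p<\infty$.
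\end{abstract}
\maketitle

\section{Introduction}
This article studies orthogonal spline series at the endpoint $p=1$. Let $I=[0,1)$ and fix a dimension $d\geq1$ and orders $k=(k_1,\dots,k_d)$. A \emph{partition} of $I$ consists of finitely many half-open intervals, its \emph{atoms}, whose endpoints are its \emph{knots}. A partition of $I^d$ is a product of $d$ partitions of $I$. A \emph{filtration} is a sequence $(\cF_n)_{n\geq0}$ of successively finer partitions with $\cF_0=\{I^d\}$. It is \emph{standard} if every step adds one new knot in one coordinate. Let $\cS_n$ be the tensor product of the spaces of splines of order $k_\delta$ (degree $<k_\delta$, class $C^{k_\delta-2}$) on the $d$ factors of $\cF_n$, and let $P_n$ be the orthogonal projection onto $\cS_n$.

For a standard filtration, $\cS_n\ominus\cS_{n-1}$ is the tensor product of one univariate orthonormal spline function, in the coordinate that was refined, with the spline space in the other coordinates. In \cite{Pas22}, an orthonormal basis of the latter space is obtained by orthonormalizing B-splines. Listing an orthonormal basis of $\cS_0$ and then the resulting bases of $\cS_n\ominus\cS_{n-1}$, $n=1,2,\dots$, gives an \emph{orthonormal tensor spline system} $(\varphi_\ell)$. For $d=1$ this is the usual orthonormal spline system. Our main results are the following.

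\begin{thm}\label{thm:weak}
Let $(\varphi_\ell)$ be an orthonormal tensor spline system for an arbitrary standard filtration. For all $f\in L^1(I^d)$, all real $|\varepsilon_\ell|\leq1$ and all $\lambda>0$,
\[
\Big|\Big[\sup_L\Big|\sum_{\ell\leq L}\varepsilon_\ell\langle f,\varphi_\ell\rangle\varphi_\ell\Big|>\lambda\Big]\Big|\leq C\,\frac{\|f\|_1}{\lambda},
\]
where $C$ depends only on $k$ and $d$.
\end{thm}

\begin{thm}\label{thm:davis}
For an arbitrary standard filtration, let $g_0\in\cS_0$ and $g_n\in\cS_n\ominus\cS_{n-1}$, $n\geq1$. Then
\[
C^{-1}\Big\|\Big(\sum_n g_n^2\Big)^{1/2}\Big\|_1\leq\Big\|\sup_m\Big|\sum_{n\leq m}g_n\Big|\Big\|_1\leq C\Big\|\Big(\sum_n g_n^2\Big)^{1/2}\Big\|_1,
\]
where $C$ depends only on $k$ and $d$.
\end{thm}

When all orders equal $1$, these are cases of the martingale theorems of Burkholder \cite{Bur} and Davis \cite{Dav}. For higher orders and $d=1$, unconditionality in $L^p$, $1<p<\infty$, for arbitrary knots was proved by Gevorkyan and Kamont \cite{GK04} for $k=2$ and by Passenbrunner \cite{Pas14} for all $k$. The argument of \cite{Pas14} yields weak type $(p,p)$ only for $p>1$. The results at $p=1$ use \emph{$r$-regularity}, which asks that neighbouring B-spline supports of order $r$ have uniformly comparable lengths. For $d=1$, Kamont and Keryan obtained Theorem \ref{thm:weak} under $(k-1)$-regularity (see the introduction of \cite{Pas22}). Passenbrunner \cite{Pas22} proved it, and deduced unconditionality in $L^p(I^d)$, under geometric conditions which for $d=1$ amount to $k$-regularity. Systems without smoothness across atoms are treated in \cite{GuKP}.

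For $d=1$, the right inequality of Theorem \ref{thm:davis} is proved for arbitrary knots in \cite{GKKP}, following the case $k=2$ in \cite{GK05}. The left one is obtained there under $(k-1)$-regularity, by passing through the atomic Hardy space $H^1$. That route cannot cover general knots, since $(k-1)$-regularity is necessary for the system to be an unconditional basis of $H^1$ \cite{GKKP}. Maximal and square functions for $k=2$, $d=1$ are also the subject of \cite{GM}. We have not seen its text, and claim no priority for that case of Theorem \ref{thm:davis}.

We take from \cite{GK04,Pas14} the central idea of attaching a \emph{characteristic interval} to each orthonormal spline function and sorting the terms of a series by the position of these intervals relative to a level set. Three further arguments replace regularity. First, an orthonormal spline function may have a heavy tail on a very long atom, but orthogonality makes these tails summable against its values at a given point (Lemmas \ref{lem:gap} and \ref{lem:tail}). Second, mass which acts across a face of a stopping rectangle can be moved to the other side of that face, which permits an induction over the coordinates (Proposition \ref{prop:square}). Third, a spline divided by an adapted majorant is close to another spline, obtained by deleting B-spline coefficients (Lemma \ref{lem:weight}). We also use Gundy's decomposition \cite{Gun}, a splitting into shifts in the manner of \cite{Fig,Pas21}, and the weighted Cauchy--Schwarz method of Garsia and Herz \cite{Gar}, which was applied to regular spline filtrations in \cite{Pas20}.

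Section \ref{sec:prel} fixes notation and collects elementary tools. Section \ref{sec:orth} contains estimates for single orthonormal functions, and Section \ref{sec:comb} the packing properties of characteristic intervals. The three main estimates are proved in Section \ref{sec:techn}. Section \ref{sec:main} gives the proofs of both theorems and some consequences.

\section{Preliminaries}\label{sec:prel}
Constants implied by $\lesssim$ and $\sim$ depend only on $k$ and $d$. Functions are real valued, $[h>\lambda]$ denotes a level set, and null sets are ignored. We write $\conv(A,B)$ for the smallest axis-parallel rectangle containing $A$ and $B$, and $3R$ for the concentric triple of a rectangle $R$. The space $I^0$ is a point of measure one.

Let $A_n(x)$ be the atom of $\cF_n$ containing $x$. Numbering atoms from left to right in each coordinate, we obtain a difference $B-A\in\bZ^d$ for atoms $A,B$ of one partition. If $B-A=\sigma$, we write $B=A+\sigma$. Put $|\sigma|=\sum_\delta|\sigma_\delta|$ and $\langle\sigma\rangle=\prod_\delta(1+|\sigma_\delta|)$. For $A\in\cF_n$, let $R_n^\sigma(A)$ be the union of all $B\in\cF_n$ such that, for every $\delta$, the $\delta$-th entry of $B-A$ lies between $0$ and $\sigma_\delta$ inclusive. This rectangle equals $\conv(A,A+\sigma)$ if $A+\sigma$ exists. For fixed $n$, a point lies in at most $\langle\sigma\rangle$ of these rectangles. As refinement only adds knots,
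\begin{equation}\label{eq:mono}
R_n^\sigma(B)\subset R_m^\sigma(A)\qquad\text{if }m\leq n,\ B\in\cF_n,\ A\in\cF_m,\ B\subset A.
\end{equation}
The first lemma is a variant of the covering argument in \cite[Section 3]{Pas21}.

\begin{lem}\label{lem:heavy}
Let $\mu$ be a finite positive measure on $I^d$, $\sigma\in\bZ^d$, $u>0$, and let $(L_n)_{n\in\Gamma}$ be decreasing intervals, where $\Gamma$ is a finite set of indices. Call a pair $(n,B)$ with $n\in\Gamma$, $B\in\cF_n$ heavy if $\mu(B)>u|L_n||R_n^\sigma(B)|$. Then the union of the sets $L_n\times3R_n^\sigma(B)$ over all heavy pairs has measure at most $3^d\mu(I^d)/u$.
\end{lem}
\begin{proof}
By \eqref{eq:mono}, the union is unchanged if we keep only those heavy pairs $(n,B)$ for which there is no heavy pair $(m,A)$ with $m<n$ and $B\subset A$. The atoms of these pairs are disjoint, and each pair contributes at most $3^d\mu(B)/u$.
\end{proof}

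For a measurable function $h\geq0$ we set
\[
\Theta(h):=\sup_{\lambda>0}\frac1\lambda\int\min(h,\lambda^2).
\]
This functional is monotone and countably subadditive, and $\Theta(ah)=a^{1/2}\Theta(h)$ for $a>0$. Since $\int\min(h,\lambda^2)=\int_0^\lambda2u\,|[h>u^2]|\dif u$, we have
\begin{equation}\label{eq:theta}
\sup_{\lambda}\lambda\,|[h>\lambda^2]|\leq\Theta(h)\leq2\sup_\lambda\lambda\,|[h>\lambda^2]|.
\end{equation}
The next lemma is an abstract form of \cite[Lemma 5.3]{Pas14}.

\begin{lem}\label{lem:level}
Let $(J_n)$ be finitely many intervals, $E_n\subset J_n$ with $|E_n|\geq|J_n|/2$, and $h=\sum\gamma_n\one_{E_n}$ with $\gamma_n\geq0$. For $\lambda>0$, let $O$ be the union of those $J_n$ for which $|J_n\cap[h>\lambda^2]|>|J_n|/4$. Then
\[
|O|\leq8|[h>\lambda^2]|,\qquad\sum_{J_n\not\subset O}\gamma_n|J_n|\leq4\int\min(h,\lambda^2).
\]
Consequently, $\int\min(\sum\gamma_n\one_{J_n},\lambda^2)\leq12\int\min(h,\lambda^2)$.
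\end{lem}
\begin{proof}
The intervals defining $O$ have a subfamily with the same union which covers no point more than twice. This gives the first bound. If $J_n\not\subset O$, then $|E_n\cap[h\leq\lambda^2]|\geq|J_n|/4$, which gives the second. For the last bound, integrate over $O$ and its complement separately.
\end{proof}

We use the following standard facts about a polynomial $p$ of coordinate degrees $<k_\delta$ on a rectangle $B=\prod B^\delta$. By Remez' inequality, $|p|\gtrsim\sup_B|p|$ on at least half of $B$, and $\sup_B|p|\lesssim\sup_{B'}|p|$ for each rectangle $B'\subset B$ with $|B'|\geq|B|/2$. The coefficients of $p$ in the basis
\[
p_B^\alpha(y):=\one_B(y)\prod_\delta\Big(\frac{y_\delta-\inf B^\delta}{|B^\delta|}\Big)^{\alpha_\delta},\qquad0\leq\alpha_\delta<k_\delta,
\]
are $\lesssim\sup_B|p|$. The orthogonal projection of $h\in L^1(B)$ onto these polynomials is pointwise $\lesssim|B|^{-1}\int_B|h|$.

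The univariate B-splines $N_i$ of order $k$ are nonnegative, sum to one, and are supported on at most $k$ consecutive atoms each. If $K_i$ is a longest atom in $\supp N_i$, then \cite[Chapter 5, Lemma 4.1]{DL}
\begin{equation}\label{eq:stab}
|c_i|\lesssim\sup_{K_i}\Big|\sum_lc_lN_l\Big|.
\end{equation}

\begin{thm}[Shadrin \cite{Sha}]\label{thm:shadrin}
The orthogonal projection onto the splines of order $k$ on any partition of a bounded interval has norm $\lesssim1$ on $L^\infty$ and on $L^1$.
\end{thm}

\section{Estimates for orthogonal spline functions}\label{sec:orth}
Unless stated otherwise, in this section and the next $(\cF_n)$ is a standard filtration on $I$. For $n\geq1$, let $t_n$ be the knot added in step $n$ and let $f_n\in\cS_n\ominus\cS_{n-1}$ have $L^2$ norm one. Parts (i)--(v) of the following statement are Definition 3.1, Lemmas 3.6 and 3.7, Remark 3.8 and Lemma 4.2 of \cite{Pas14}. Part (vi) follows from the bound of $\sup_n|P_nf|$ by the Hardy--Littlewood maximal function in \cite{PS}.

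\begin{prop}\label{prop:known}
There are $q\in(0,1)$, depending only on $k$, and atoms $J_n\in\cF_n$, the characteristic intervals, with the following properties. We write $d_n(t):=A_n(t)-J_n\in\bZ$.
\begin{enumerate}
\item[(i)] $J_n$ is a longest atom in the support of some B-spline of $\cS_n$ whose closed support contains $t_n$.
\item[(ii)] $|f_n(t)|\lesssim\psi_n(t):=q^{|d_n(t)|}|J_n|^{1/2}/|\conv(J_n,A_n(t))|$.
\item[(iii)] The B-spline coefficients of $f_n=\sum w_iN_i$ satisfy
\[
|w_i|\lesssim|J_n|^{1/2}/|\conv(J_n,\supp N_i)|.
\]
\item[(iv)] $\|f_n\|_{L^2(J_n)}\sim1$.
\item[(v)] If the endpoints of an interval $V$ are knots, the number of $n$ with $J_n\subset V$ and $|J_n|\geq|V|/2$ is $\lesssim1$.
\item[(vi)] $\|\sup_m|\sum_{n\leq m}a_nf_n|\|_2^2\lesssim\sum a_n^2$.
\end{enumerate}
\end{prop}

Summing over atoms gives $\int\psi_n\lesssim|J_n|^{1/2}$ and, for $b\in I$,
\begin{equation}\label{eq:tails}
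\int_W\psi_n\lesssim q^{|d_n(b)|}|J_n|^{1/2}
\end{equation}
if $W=[0,b)$ and $b\leq\inf J_n$, or if $W=[b,1)$ and $b\geq\sup J_n$.

These bounds do not improve when a long atom lies in $W$. The next lemma provides such an improvement for the product of the tail with a value of $f_n$. For a knot $b\in(0,1)$ of $\cF_m$, let $\eta_m=\eta_m(b)$ be the distance from $b$ to the $(k-1)$-st knot of $\cF_m$ to its right, or to $1$ if there are fewer knots. For $k=1$ we set $\eta_m=0$ and read $\min(1,\beta/0)$ as $1$.

\begin{lem}\label{lem:gap}
Let $b\in(0,1)$ be a knot of $\cF_{n-1}$ and let $G\in\cF_n$ have right endpoint $b$. Let $y\in(b,1)$, $\beta=y-b$ and $r=|\conv(J_n,y)|$. If $\beta<r/8$ and $|G|>4r$, then
\[
|f_n(y)|\int_0^b|f_n|\lesssim\frac{|J_n|}r\Big(\frac r{|G|}+\min\Big(1,\frac\beta{\eta_n}\Big)\min\Big(1,\frac{\eta_{n-1}}r\Big)\Big).
\]
\end{lem}
\begin{proof}
Since $J_n\subset[y-r,y+r]$ and $|G|>4r$, the atom $J_n$ lies to the right of $b$. If $t_n<b$, the support in Proposition \ref{prop:known}(i) would contain $G$, which is longer than $J_n$. Hence $t_n>b$, and $G\in\cF_{n-1}$.

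Let $\Phi$ be the sum of the B-splines of $\cS_n$ supported in $[b,1]$. For $k\geq2$ we have $\Phi(b)=0$, and the derivative formula for B-splines shows that $\Phi'$ is $(k-1)/\eta_n$ times a B-spline of order $k-1$. Thus $\Phi(y)\lesssim\min(1,\beta/\eta_n)$, which is trivial for $k=1$. Every other B-spline not vanishing at $y$ has $G$ in its support. By Proposition \ref{prop:known}(iii),
\[
|f_n(y)|\lesssim\frac{|J_n|^{1/2}}{|G|}+\min\Big(1,\frac\beta{\eta_n}\Big)\frac{|J_n|^{1/2}}r.
\]
It remains to prove
\begin{equation}\label{eq:left}
\int_0^b|f_n|\lesssim|J_n|^{1/2}\min(1,\eta_{n-1}/r),
\end{equation}
and we may assume $\eta:=\eta_{n-1}\leq r/4$. Let $s_0$ be the orthogonal projection in $L^2(0,b)$ of $\operatorname{sign}f_n$ onto the restrictions of the splines in $\cS_{n-1}$. Then $|s_0|\lesssim1$ by Theorem \ref{thm:shadrin}. Extend $s_0$ to $s\in\cS_{n-1}$ using only B-splines that do not vanish identically on $[0,b)$. Their supports end at or before $b+\eta$, and those reaching beyond $b$ contain $G$. As $\eta<|G|$, each of these supports has a longest atom inside $[0,b)$. So \eqref{eq:stab} gives $|s|\lesssim1$, and $s=0$ to the right of $b+\eta$. Because $t_n>b$, the restriction of $f_n$ to $[0,b)$ lies in the space onto which we projected. Using $f_n\perp s$, we obtain
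\[
\int_0^b|f_n|=\int_0^bf_ns=-\int_b^{b+\eta}f_ns.
\]
For $t\in[b,b+\eta]$ we have $|t-y|\leq r/4$, so $|\conv(J_n,t)|\geq3r/4$ and $|f_n(t)|\lesssim|J_n|^{1/2}/r$. This proves \eqref{eq:left}.
\end{proof}

For general $d$, the functions $\varphi_\ell$ belonging to one step of the filtration have the form $f\otimes D_m$. Here $f$ is a univariate orthonormal spline function in the refined coordinate, and the $D_m$ are splines on the current partition $\cF'$ in the remaining variables $x'$. We need only the following property of the $D_m$ \cite[Sections 2.4 and 3]{Pas22}. There are atoms $K_m\in\cF'$, each atom occurring $\lesssim1$ times, with
\begin{equation}\label{eq:D}
|D_m(x')|\lesssim q^{|A-K_m|}\frac{|K_m|^{1/2}}{|\conv(K_m,A)|},\qquad x'\in A\in\cF'.
\end{equation}
We fix one $q<1$ for which \eqref{eq:D} holds and Proposition \ref{prop:known} holds for all orders $k_\delta$, and we put $\rho:=q^{1/2}$.

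\begin{lem}\label{lem:kernel}
If $|\varepsilon_m|\leq1$, $x'\in A\in\cF'$ and $y'\in B\in\cF'$, then
\[
\Big|\sum_m\varepsilon_mD_m(x')D_m(y')\Big|\lesssim\frac{\rho^{|A-B|}}{|\conv(A,B)|}.
\]
The same bound holds for $|f_n(s)f_n(t)|$ with $A=A_n(s)$ and $B=A_n(t)$.
\end{lem}
\begin{proof}
For intervals $K,A,B$, both $\conv(K,A)$ and $\conv(K,B)$ have length at least $|K|$, and one of them has length at least $|\conv(A,B)|/2$. Hence, for rectangles,
\[
\frac{|K|}{|\conv(K,A)||\conv(K,B)|}\lesssim\frac1{|\conv(A,B)|}.
\]
Moreover $\sum_Kq^{|A-K|+|B-K|}\lesssim\rho^{|A-B|}$. Now apply \eqref{eq:D}, or Proposition \ref{prop:known}(ii) for the last assertion.
\end{proof}

\section{Packing of characteristic intervals}\label{sec:comb}
The estimates of this section refine those used in \cite[Section 5]{Pas14}.

\begin{lem}\label{lem:sparse}
For $b\in I$ and $j\in\bZ$, there are sets $E_n\subset J_n$ with $|E_n|\geq|J_n|/2$ and $\sum_{n:\,d_n(b)=j}\one_{E_n}\lesssim1$.
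\end{lem}
\begin{proof}
Let $e_n$ be the point of the closure of $J_n$ nearest to $b$, and put $E_n=\{t\in J_n:|t-e_n|\geq|J_n|/4\}$. Suppose that $m<n$, $d_m(b)=d_n(b)=j$ and $J_m\cap J_n\neq\emptyset$. Then $J_n\subset J_m$, and $e_n=e_m$. Indeed, for $j=0$ both points equal $b$, and for $j\neq0$ an inequality $e_n\neq e_m$ would increase the number of knots between the interval and $b$. Therefore the intervals $J_n$ with $d_n(b)=j$ and $t\in E_n$ are nested, have a common point $e=e_n$, and satisfy $|t-e|\leq|J_n|\leq4|t-e|$. Three applications of Proposition \ref{prop:known}(v) bound their number.
\end{proof}

For $V=[v,w)$, let $\Gamma(V)$ be the set of $n$ such that $V$ is a union of atoms of $\cF_n$ and is disjoint from $J_n$. For such $n$, let $b\in\{v,w\}$ be the endpoint nearer to $J_n$, and put $d_n(V):=d_n(b)$. Thus $d_n(V)\geq1$ if $b=v$, and $d_n(V)\leq0$ if $b=w$. All $t\in V$ satisfy $|d_n(t)|\geq|d_n(V)|$, and for fixed $n$, disjoint intervals $V$ have different values $d_n(V)$. We write $\Gamma_j(V):=\{n\in\Gamma(V):d_n(V)=j\}$. The endpoint $b$ is the same for all $n\in\Gamma_j(V)$.

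\begin{lem}\label{lem:sums}
Let $V=[v,w)\subset I$, $y\in I$, $j\in\bZ$, $r>0$, and put $r_n=|\conv(J_n,y)|$. Then
\begin{align}
\sum_{n:\,J_n\subset V}|J_n|^{1/2}\int_{I\setminus V}\psi_n&\lesssim|V|,\label{eq:s1}\\
\sum_{n:\,d_n(y)=j,\ r\leq r_n\leq2r}\frac{|J_n|}{r_n}&\lesssim1,\label{eq:s2}\\
\sum_{n\in\Gamma(V)}\frac{q^{|d_n(V)|}|J_n|}{|\conv(J_n,V)|^2}&\lesssim\frac1{|V|}.\label{eq:s3}
\end{align}
\end{lem}
\begin{proof}
By Lemma \ref{lem:sparse}, the lengths of the $J_n\subset V$ with $d_n(b)=j$ sum to $\lesssim|V|$, for any $b$ and $j$. Taking for $b$ the endpoints of $V$ and using \eqref{eq:tails} gives \eqref{eq:s1}. Taking $b=y$ and replacing $V$ by $[y-2r,y+2r]$ gives \eqref{eq:s2}. For $n\in\Gamma_j(V)$ and $t\in J_n$ we have $|\conv(J_n,V)|\geq|V|+|t-b|$. So the part of \eqref{eq:s3} over $\Gamma_j(V)$ is $\lesssim q^{|j|}\int_{\mathbb R}(|V|+|t-b|)^{-2}\dif t\lesssim q^{|j|}/|V|$.
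\end{proof}

\section{Technical estimates}\label{sec:techn}
We begin with a univariate estimate that takes the place of a H\"ormander condition.

\begin{lem}\label{lem:tail}
Let $V\subset I$ be an interval, let $y\in V$ not be a knot, and let $j\in\bZ$. Then
\[
\sum_{n:\,J_n\subset V,\ d_n(y)=j}|f_n(y)|\int_{I\setminus3V}|f_n|\lesssim q^{|j|/4}.
\]
\end{lem}
\begin{proof}
By symmetry it suffices to sum $X_n:=|f_n(y)|\int_0^z|f_n|$, where $z=\inf V-|V|>0$. Fix $L\geq0$ and consider only those $n$ in the sum for which $\cF_n$ has exactly $L$ knots in $(z,y]$. These knots $b_L<\dots<b_1$ do not depend on $n$. Put $b_{L+1}=z$, $\beta_i=y-b_i$, $\beta_0=0$, and
\[
r_n=|\conv(J_n,y)|\leq|V|\leq\beta_{L+1},\qquad\theta=q^{(|j|+L)/4}.
\]
Since $L=j-d_n(z)$, we have $|j|+|d_n(z)|\geq(|j|+L)/2$. Proposition \ref{prop:known}(ii) and \eqref{eq:tails} give
\begin{equation}\label{eq:basic}
X_n\lesssim\theta^2|J_n|/r_n.
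\end{equation}
We show that the present indices contribute $\lesssim(L+1)\theta$. The lemma then follows by summing over $L$.

The first of these indices contributes $\lesssim\theta^2$. We discard it, so that $b_1,\dots,b_L$ are knots of $\cF_{n-1}$. By \eqref{eq:basic} and \eqref{eq:s2}, the indices with $\beta_i/8\leq r_n\leq8\beta_i$ for some $1\leq i\leq L+1$ contribute $\lesssim(L+1)\theta^2$. Each remaining index satisfies
\begin{equation}\label{eq:window}
8\beta_i<r_n<\beta_{i+1}/8
\end{equation}
for some $0\leq i\leq L$. We fix $i$.

\textsc{Case 1:} $i=0$. The atom $A_n(y)$ has length at least $\beta_1$, so $X_n\lesssim(|J_n|/r_n)(r_n/\beta_1)$. The geometric mean with \eqref{eq:basic} is $X_n\lesssim\theta(|J_n|/r_n)(r_n/\beta_1)^{1/2}$. By \eqref{eq:s2}, applied to dyadic ranges of $r_n$, the sum is $\lesssim\theta$.

\textsc{Case 2:} $i\geq1$. The atom with right endpoint $b_i$ has length at least $\beta_{i+1}-\beta_i\geq\beta_{i+1}/2>4r_n$, so Lemma \ref{lem:gap} applies with $b=b_i$. Put $e_n=\beta_i/\max(\eta_n,\beta_i)$, and call $n$ exceptional if $\eta_{n-1}>2\max(\eta_n,\beta_i)$. For other $n$ we have $e_n\min(1,\eta_{n-1}/r_n)\leq2\beta_i/r_n$. The geometric mean of Lemma \ref{lem:gap} and \eqref{eq:basic} therefore gives
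\[
X_n\lesssim\theta\frac{|J_n|}{r_n}\Big(\Big(\frac{r_n}{\beta_{i+1}}\Big)^{1/2}+\Big(\frac{\beta_i}{r_n}\Big)^{1/2}+e_n^{1/2}\one_{\{n\text{ exceptional}\}}\Big).
\]
The first two terms sum to $\lesssim\theta$ by \eqref{eq:window} and \eqref{eq:s2}. The sequence $(e_n)$ is nondecreasing, bounded by $1$, and more than doubles at every exceptional index. So the third term also sums to $\lesssim\theta$.
\end{proof}

For the next result, write $x=(x_1,x')\in I\times I^{d-1}$. Let $(\cF_n^1)$ be a standard filtration on $I$, with functions $f_n$ of order $k_1$, intervals $J_n$ and projections $P_n^1$. Let $(\cF_n')$ be any filtration on $I^{d-1}$, and let $\cF_n$ be the product of $\cF_n^1$ and $\cF_n'$. For $\sigma\in\bZ^{d-1}$, exponents $0\leq\alpha_\delta<k_\delta$ ($2\leq\delta\leq d$) and $N\geq1$, define
\[
H_{\sigma,\alpha}f(x):=\sum_{n=1}^N\sum_{B\in\cF_n'}\langle f,f_n\otimes p_B^\alpha\rangle^2\,\frac{\one_{J_n}(x_1)}{|J_n|}\,\frac{\one_{R_n^\sigma(B)}(x')}{|R_n^\sigma(B)|^2}.
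\]

\begin{prop}\label{prop:square}
For $f\in L^1(I^d)$ we have $\Theta(H_{\sigma,\alpha}f)\lesssim\langle\sigma\rangle\|f\|_1$.
\end{prop}
\begin{proof}
We use induction on the number of nonzero entries of $\sigma$, simultaneously for all $\alpha$, $f$ and $(\cF_n')$. There are at most $d-1$ induction steps. Write $H=H_{\sigma,\alpha}$ and $\phi_{n,B}=f_n\otimes p_B^\alpha$. We must bound $\lambda^{-1}\int\min(Hf,\lambda^2)$, which is at most $\lambda$. So we may assume $\lambda\geq\|f\|_1$.

\textsc{Step 1: Decomposition of $f$.} Let $\tau(y)$ be the first $n\in\{1,\dots,N\}$ for which the average of $|f|$ over $A_n(y)$ exceeds $\lambda$, and let $\tau(y)=N+1$ if there is none. The set $[\tau\leq N]$ is a disjoint union of stopping atoms $A=A^1\times A'\in\cF_{m(A)}$, with $\tau=m(A)$ on $A$ and $\sum|A|\leq\|f\|_1/\lambda$. Put $f_A=f\one_A$.

Let $\Pi_m$ be the orthogonal projection onto the tensor product of the splines on $\cF_m^1$ with the piecewise polynomials on $\cF_m'$, the latter of coordinate degrees $<k_\delta$ and not required to be continuous. The ranges of the $\Pi_m$ increase. Since $\Pi_m$ is the projection onto the piecewise polynomials on $\cF_m$, followed by $P_m^1$ in the first variable, Theorem \ref{thm:shadrin} shows that $\|\Pi_mh\|_\infty$ is $\lesssim$ the largest average of $|h|$ over an atom of $\cF_m$. Set
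\[
g:=\sum_{m=1}^{N+1}\Pi_{m-1}(f\one_{[\tau=m]}).
\]
The set $[\tau\geq m]$ is a union of atoms of $\cF_{m-1}$ on which the averages of $|f|$ are at most $\lambda$. Hence
\[
\|g\|_2^2=\sum_m\big\langle f\one_{[\tau=m]},\Pi_{m-1}(f\one_{[\tau=m]}+2f\one_{[\tau>m]})\big\rangle\lesssim\lambda\|f\|_1.
\]
The $\phi_{n,B}$ are orthogonal and $\|\phi_{n,B}\|_2^2\leq|R_n^\sigma(B)|$, so Bessel's inequality gives
\begin{equation}\label{eq:good}
\int Hg\leq\|g\|_2^2\lesssim\lambda\|f\|_1.
\end{equation}
As $\Pi_{m-1}\phi_{n,B}$ equals $\phi_{n,B}$ for $m>n$ and vanishes for $m\leq n$,
\[
\langle f,\phi_{n,B}\rangle=\langle g,\phi_{n,B}\rangle+\sum_{A:\,m(A)\leq n}\langle f_A,\phi_{n,B}\rangle.
\]
Only atoms with $B\subset A'$ contribute to this sum. Their sides $A^1$ are pairwise disjoint unions of atoms of $\cF_n^1$. At most one of them contains $J_n$, and the others have distinct values $j=d_n(A^1)$. For one of the latter, let $b$ be the endpoint of $A^1$ nearer to $J_n$, and put $L_n=\conv(J_n,b)$ and $\mu_A(B)=\int_{I\times B}|f_A|$. By Proposition \ref{prop:known}(ii),
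\[
|\langle f_A,\phi_{n,B}\rangle|\lesssim q^{|j|}|J_n|^{1/2}\mu_A(B)/|L_n|.
\]
The Cauchy--Schwarz inequality with weights $q^{|j|}$ now yields
\begin{equation}\label{eq:split}
Hf\lesssim Hg+\sum_A\Big(H_A^{\rm in}+\sum_{j\in\bZ}q^{|j|}H_{A,j}^{\rm out}\Big).
\end{equation}
Here $H_A^{\rm in}$ is the part of the sum defining $Hf_A$ in which $n\geq m(A)$ and $J_n\subset A^1$, and
\[
H_{A,j}^{\rm out}(x):=\sum_{n\in\Gamma_j(A^1),\,n\leq N}\one_{J_n}(x_1)\sum_{B\in\cF_n'}\frac{\mu_A(B)^2\,\one_{R_n^\sigma(B)}(x')}{|L_n|^2|R_n^\sigma(B)|^2}.
\]

\textsc{Step 2: The outer terms.} Fix $A$ and $j$. For $n\in\Gamma_j(A^1)$, the interval $L_n$ consists of a fixed number of atoms adjacent to a fixed endpoint of $A^1$. So the $L_n$ decrease. Apply Lemma \ref{lem:level} for each fixed $x'$. At the cost of a constant factor in $\Theta$, it allows us to replace $\one_{J_n}$ by $\one_{E_n}$, with the sets $E_n\subset L_n$ of Lemma \ref{lem:sparse}. The resulting function is $\lesssim\langle\sigma\rangle Y^2$, where
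\[
Y:=\max_{n,B}\frac{\mu_A(B)}{|L_n||R_n^\sigma(B)|}\one_{L_n\times R_n^\sigma(B)}.
\]
Lemma \ref{lem:heavy} gives $|[Y>u]|\lesssim\|f_A\|_1/u$. By \eqref{eq:theta},
\begin{equation}\label{eq:out}
\Theta(q^{|j|}H_{A,j}^{\rm out})\lesssim q^{|j|/2}\langle\sigma\rangle^{1/2}\|f_A\|_1.
\end{equation}

\textsc{Step 3: The inner terms.} We claim that
\begin{equation}\label{eq:in}
\Theta(\one_{A^c}H_A^{\rm in})\lesssim\langle\sigma\rangle\|f_A\|_1.
\end{equation}
If a term $(n,B)$ of $H_A^{\rm in}$ is nonzero at $x\notin A$, then $x_1\in A^1$ and $B\subset A'$. Thus $x_\delta\notin A^\delta$ for some $\delta\geq2$, and necessarily $\sigma_\delta\neq0$. For $\sigma=0$ there are no such terms, which starts the induction.

Fix $\delta$ and suppose $\sigma_\delta<0$. The case $\sigma_\delta>0$ is the mirror image. Then $x_\delta<v:=\inf A^\delta$, so $v>0$, and $B^\delta$ is the $i$-th atom of $\cF_n^\delta$ in $A^\delta$, counted from the left, for some $1\leq i\leq|\sigma_\delta|$. We fix $i$ as well. For $m(A)\leq n\leq N$, let $G_n=[\xi_n,v)$ be the union of the $|\sigma_\delta|-i+1$ atoms immediately to the left of $v$, or of all atoms to its left if there are fewer. The $G_n$ decrease, and $G_n$ is the part outside $A^\delta$ of the $\delta$-th side of $R_n^\sigma(B)$.

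Let $\theta_n=p^{\alpha_\delta}_{B^\delta}$ for the $i$-th atom $B^\delta$ just described. Put $\theta_n=0$ if there is no such atom or if $n\notin[m(A),N]$. Double primes will refer to the coordinates other than $1$ and $\delta$. The contribution of the present $\delta$ and $i$ to $\one_{A^c}H_A^{\rm in}$ is at most
\begin{equation}\label{eq:face}
\sum_{n=m(A)}^N\sum_{B''}\langle f_A,f_n\otimes\theta_n\otimes p_{B''}^{\alpha''}\rangle^2\,\frac{\one_{J_n}(x_1)}{|J_n|}\frac{\one_{G_n}(x_\delta)}{|G_n|^2}\frac{\one_{R_n^{\sigma''}(B'')}(x'')}{|R_n^{\sigma''}(B'')|^2}.
\end{equation}

For fixed $t\in A^\delta$, the indices $n$ for which $t$ lies in the $i$-th atom form an interval of integers. For these $n$, the atom keeps its endpoint nearer to $v$ and shrinks. So $\theta_n(t)$ is monotone on that interval, with values in $[0,1]$, and zero elsewhere. Hence $\sum_n|\theta_n(t)-\theta_{n+1}(t)|\leq2$. Define
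\[
h(\cdot,y''):=\sum_{m=1}^NP_m^1\Big(\int_I(\theta_m(t)-\theta_{m+1}(t))f_A(\cdot,t,y'')\dif t\Big),
\]
where $t$ occupies the $\delta$-th variable. Theorem \ref{thm:shadrin} gives $\|h\|_1\lesssim\|f_A\|_1$. Since $P_m^1f_n=f_n$ for $m\geq n$ and $P_m^1f_n=0$ for $m<n$, telescoping gives
\[
\langle h,f_n\otimes p_{B''}^{\alpha''}\rangle=\langle f_A,f_n\otimes\theta_n\otimes p_{B''}^{\alpha''}\rangle.
\]

We now change the filtration in coordinate $\delta$. Its $n$-th partition is to be trivial for $n<m(A)$, and to have the knots $0,1,v,\xi_{m(A)},\dots,\xi_n$ for $m(A)\leq n\leq N$. Then $G_n$ is an atom at time $n$. Let $\tilde\sigma$ and $\tilde\alpha$ arise from $\sigma$ and $\alpha$ by setting the $\delta$-th entries to zero, and put
\[
\tilde f(y):=h(y_1,y'')\one_{G_N}(y_\delta)/|G_N|.
\]
As $G_N\subset G_n$, every term of \eqref{eq:face} is a term of $H_{\tilde\sigma,\tilde\alpha}\tilde f$, formed with the new filtration. By the induction hypothesis, $\Theta$ of \eqref{eq:face} is $\lesssim\langle\tilde\sigma\rangle\|f_A\|_1$. Summing over $i$ and $\delta$, and using $|\sigma_\delta|\langle\tilde\sigma\rangle\leq\langle\sigma\rangle$, proves \eqref{eq:in}.

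Finally, insert \eqref{eq:good}, \eqref{eq:out} and \eqref{eq:in} into \eqref{eq:split}:
\[
\frac1\lambda\int\min(Hf,\lambda^2)\lesssim\|f\|_1+\lambda\sum_A|A|+\langle\sigma\rangle\sum_A\|f_A\|_1\lesssim\langle\sigma\rangle\|f\|_1.\qedhere
\]
\end{proof}

The last estimate is again univariate. For martingales and predictable weights, its left side would vanish.

\begin{lem}\label{lem:weight}
Let $W_1\leq\dots\leq W_N$ be functions on $I$ with values in $\{2^l:l\in\bZ\}$, such that $W_n$ is constant on the atoms of $\cF_n$. Let $v_n\in\cS_{n-1}$ and $a_n\in\mathbb R$ satisfy $|v_n|\leq W_n$ and $|a_nf_n|\leq2W_n$. Then
\[
\sum_{n=1}^N\Big|\int\frac{v_na_nf_n}{W_n}\Big|\lesssim\int W_N+\Big(\int W_N\Big)^{1/2}\Big(\sum_{n=1}^N\int\frac{a_n^2f_n^2}{W_n}\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $\lambda_n$ be the value of $W_n$ on $J_n$. By Proposition \ref{prop:known}(iv),
\begin{equation}\label{eq:an}
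|a_n|\lesssim\lambda_n|J_n|^{1/2},\qquad\frac{a_n^2}{\lambda_n}\lesssim\int\frac{a_n^2f_n^2}{W_n}.
\end{equation}
For an integer power $\lambda$ of $2$, let $\cV_\lambda$ be the family of atoms $V\in\cF_m$, $1\leq m\leq N$, on which $m$ is the first index with $W_m\geq\lambda$. These atoms partition $[W_N\geq\lambda]$, so
\begin{equation}\label{eq:levels}
\sum_\lambda\lambda\sum_{V\in\cV_\lambda}|V|=2\int W_N.
\end{equation}
The interval $J_n$ lies in some $V_n\in\cV_{\lambda_n}$, and $W_n\geq\lambda_n$ on $V_n$. The set $Z_n:=[W_n\geq2\lambda_n]$ is a union of intervals $V\in\cV_{2\lambda_n}$ with $n\in\Gamma(V)$. We first show that
\begin{equation}\label{eq:almost}
|\langle v_n/W_n,f_n\rangle|\lesssim\int_{I\setminus V_n}\psi_n+\int_{Z_n}\psi_n.
\end{equation}

Write $v_n=\sum c_iN_i$ with the B-splines of $\cS_{n-1}$. Choose an atom $I_i\in\cF_n$ that makes up at least half of a longest atom of $\cF_{n-1}$ in $\supp N_i$. By \eqref{eq:stab} and Remez' inequality, $|c_i|\lesssim\sup_{I_i}|v_n|$. If $I_i\not\subset Z_n$, then $W_n\leq\lambda_n$ on $I_i$. Therefore
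\[
s:=\frac1{\lambda_n}\sum_{i:\,I_i\not\subset Z_n}c_iN_i\in\cS_{n-1}
\]
satisfies $|s|\lesssim1$ and $s\perp f_n$. The function $v_n/W_n-s$ is $\lesssim1$ in absolute value. It vanishes at every point of $V_n$ that lies neither in $Z_n$ nor in the support of an $N_i$ with $I_i\subset Z_n$.

For intervals $A\subset E$ we have $|\conv(J_n,E)|\leq|\conv(J_n,A)|+|E|-|A|$, and hence
\begin{equation}\label{eq:ratio}
\frac{|A|}{|\conv(J_n,A)|}\leq\frac{|E|}{|\conv(J_n,E)|}.
\end{equation}
The support of $N_i$ consists of at most $k+1$ atoms of $\cF_n$ and has length at most $2k|I_i|$. Applying \eqref{eq:ratio} to these atoms, with $E=\supp N_i$, gives $\int_{\supp N_i}\psi_n\lesssim\int_{I_i}\psi_n$. Each atom occurs at most $k$ times among the $I_i$, and \eqref{eq:almost} follows.

By \eqref{eq:an}, \eqref{eq:s1} and \eqref{eq:levels},
\[
\sum_n|a_n|\int_{I\setminus V_n}\psi_n\lesssim\sum_\lambda\lambda\sum_{V\in\cV_\lambda}\sum_{J_n\subset V}|J_n|^{1/2}\int_{I\setminus V}\psi_n\lesssim\int W_N.
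\]
For $n\in\Gamma(V)$, inequality \eqref{eq:ratio} also gives
\[
\int_V\psi_n\lesssim q^{|d_n(V)|}\frac{|J_n|^{1/2}|V|}{|\conv(J_n,V)|}.
\]
The intervals $V$ forming $Z_n$ have distinct values $d_n(V)$. Thus the Cauchy--Schwarz inequality, \eqref{eq:s3} and \eqref{eq:levels} yield
\[
\sum_n\lambda_n\Big(\int_{Z_n}\psi_n\Big)^2\lesssim\sum_\lambda\lambda\sum_{V\in\cV_{2\lambda}}|V|^2\sum_{n\in\Gamma(V)}\frac{q^{|d_n(V)|}|J_n|}{|\conv(J_n,V)|^2}\lesssim\int W_N.
\]
Consequently $\sum_n|a_n|\int_{Z_n}\psi_n\lesssim(\sum a_n^2/\lambda_n)^{1/2}(\int W_N)^{1/2}$, and \eqref{eq:an} completes the proof.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:weak}]
By monotone convergence it suffices to treat finitely many steps of the filtration. The terms from $\cS_0$ are pointwise $\lesssim\|f\|_1$. We split the other terms into $d$ series according to the coordinate being refined, and by symmetry consider the first coordinate only. Renumber its steps as $n=1,\dots,N$, and let $\cF_n$ now denote the partition after the $n$-th of them. This is the setting of Proposition \ref{prop:square}. The terms of step $n$ add up to $c_n(x')f_n(x_1)$, where
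\[
c_n(x')=\int f(y)f_n(y_1)U_n(x',y')\dif y,\qquad U_n(x',y')=\sum_m\varepsilon_{n,m}D_{n,m}(x')D_{n,m}(y').
\]
Each partial sum consists of complete steps and at most one incomplete step. We construct a set of measure $\lesssim\|f\|_1/\lambda$ outside of which all partial sums are $\lesssim\lambda$.

\textsc{Step 1: Incomplete steps.} For $\sigma=(\sigma_1,\sigma')\in\bZ^d$, $1\leq n\leq N$ and $A\in\cF_n$, call $(n,A)$ \emph{$\sigma$-heavy} if
\[
\int_A|f|>\lambda\rho^{-|\sigma|/2}|R_n^\sigma(A)|.
\]
Let $\Omega_0$ be the union of the sets $3R_n^\sigma(A)$ over all $\sigma$ and all $\sigma$-heavy pairs. Lemma \ref{lem:heavy} with $L_n=I$ gives $|\Omega_0|\lesssim\|f\|_1/\lambda$. If $x\notin\Omega_0$, then $(n,A_n(x)-\sigma)$ is never $\sigma$-heavy. By Lemma \ref{lem:kernel}, any incomplete step is then $\lesssim\sum_\sigma\rho^{|\sigma|/2}\lambda\lesssim\lambda$ at $x$. It remains to consider $\max_m|\sum_{n\leq m}c_n(x')f_n(x_1)|$.

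\textsc{Step 2: The square function.} Put
\[
H(x):=\sum_nc_n(x')^2\one_{J_n}(x_1)/|J_n|.
\]
On each atom $B\in\cF_n'$, the function $U_n(x',\cdot)$ is a polynomial. Expanding it in the $p_B^\alpha$ and using Lemma \ref{lem:kernel}, we get
\[
|c_n(x')|\lesssim\sum_{\sigma',\alpha}\rho^{|\sigma'|}\frac{|\langle f,f_n\otimes p_B^\alpha\rangle|}{|R_n^{\sigma'}(B)|},\qquad B=A_n(x')-\sigma'.
\]
Since $x'\in R_n^{\sigma'}(B)$, the Cauchy--Schwarz inequality gives $H\lesssim\sum_{\sigma',\alpha}\rho^{|\sigma'|}H_{\sigma',\alpha}f$. By Proposition \ref{prop:square},
\[
\Theta(H)\lesssim\sum_{\sigma'}\rho^{|\sigma'|/2}\langle\sigma'\rangle\|f\|_1\lesssim\|f\|_1.
\]
For each $x'$, let $O(x')$ be the set that Lemma \ref{lem:level} associates with $H(\cdot,x')$ and $E_n=J_n$. Put $\Omega_1=\{x:x_1\in O(x')\}$. That lemma and \eqref{eq:theta} show
\[
|\Omega_1|\lesssim\frac{\|f\|_1}\lambda,\qquad\int\sum_{n:\,J_n\not\subset O(x')}c_n(x')^2\dif x'\lesssim\lambda\|f\|_1.
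\]
We apply Proposition \ref{prop:known}(vi) for each $x'$ and then Chebyshev's inequality. The maximal partial sum of the terms with $J_n\not\subset O(x')$ thus exceeds $\lambda$ only on a set of measure $\lesssim\|f\|_1/\lambda$. For the other terms, it suffices to prove
\begin{equation}\label{eq:rest}
\int_{(\Omega_0\cup\Omega_1)^c}\sum_{n:\,J_n\subset O(x')}|c_n(x')f_n(x_1)|\dif x\lesssim\|f\|_1.
\end{equation}

\textsc{Step 3: Proof of \eqref{eq:rest}.} Given $n$ and $x'$, assign to each $A\in\cF_n$ the shift $\sigma=(J_n\times A_n(x'))-A$. Write $c_n=c_n^++c_n^-$, where $c_n^+(x')$ is the part of the integral defining $c_n(x')$ over the atoms $A$ with $(n,A)$ $\sigma$-heavy. For $y\in A$, Proposition \ref{prop:known}(ii) and Lemma \ref{lem:kernel} give
\[
|f_n(y_1)U_n(x',y')|\lesssim\rho^{|\sigma|}|J_n|^{1/2}/|R_n^\sigma(A)|.
\]
Hence $|c_n^-(x')|\lesssim\lambda|J_n|^{1/2}$. Applying \eqref{eq:s1} to the components of $O(x')$, we find that the $c_n^-$ contribute $\lesssim\lambda|\Omega_1|\lesssim\|f\|_1$ to \eqref{eq:rest}.

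For $c_n^+$, fix $y$ and $\sigma$. Let $m$ be the first index, if any, such that $(m,A_m(y))$ is $\sigma$-heavy, and write $R_m^\sigma(A_m(y))=V\times R'$. Then $y_1\in V$ and $3V\times R'\subset\Omega_0$. Suppose that $y$ contributes to $c_n^+(x')$ with shift $\sigma$. Then $n\geq m$, $d_n(y_1)=-\sigma_1$ and $x'\in A_n(y')+\sigma'$. By \eqref{eq:mono}, $J_n\subset V$ and $x'\in R'$, so $x\notin\Omega_0$ forces $x_1\notin3V$. Moreover, Lemma \ref{lem:kernel} gives
\[
\int_{A_n(y')+\sigma'}|U_n(x',y')|\dif x'\lesssim\rho^{|\sigma'|}.
\]
With $V=V(y,\sigma)$, taken to be empty if $m$ does not exist, we conclude that
\begin{align*}
\int_{\Omega_0^c}&\sum_n|c_n^+(x')f_n(x_1)|\dif x\\
&\lesssim\int|f(y)|\sum_\sigma\rho^{|\sigma'|}\sum_{\substack{n:\,J_n\subset V\\d_n(y_1)=-\sigma_1}}|f_n(y_1)|\Big(\int_{I\setminus3V}|f_n|\Big)\dif y\\
&\lesssim\|f\|_1\sum_\sigma\rho^{|\sigma'|}q^{|\sigma_1|/4}\lesssim\|f\|_1,
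\end{align*}
where we used Lemma \ref{lem:tail}. This proves \eqref{eq:rest} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:davis}]
By monotone convergence we may assume that $g_n=0$ for $n>N$. Put $u_n=\sum_{m\leq n}g_m$, $u_{-1}=0$, $M=\max_n|u_n|$ and $S=(\sum g_n^2)^{1/2}$. For a coordinate $\delta$, let $n_1<n_2<\cdots$ be the steps up to $N$ that refine it. If the other variables $x'$ are fixed, then
\begin{equation}\label{eq:fibre}
g_{n_\nu}(\cdot,x')=a_\nu(x')f_\nu,
\end{equation}
where $(f_\nu)$ are the univariate orthonormal spline functions in coordinate $\delta$.

The univariate inequality
\[
\Big\|\sup_m\Big|\sum_{\nu\leq m}a_\nu f_\nu\Big|\Big\|_1\lesssim\Big\|\Big(\sum a_\nu^2f_\nu^2\Big)^{1/2}\Big\|_1
\]
holds for arbitrary knots by \cite[Section 4, (A)$\Rightarrow$(C)]{GKKP}, and by \cite{Dav} for order $1$. Applying it to \eqref{eq:fibre}, integrating in $x'$ and summing over $\delta$ gives $\|M\|_1\lesssim\|S\|_1$.

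For the converse, assume $\|M\|_1>0$ and let
\[
Y_n(x):=\max_{m\leq n}\sup_{A_m(x)}|u_m|.
\]
The set $[Y_N>\lambda]$ is a disjoint union of atoms $A\in\cF_m$, with varying $m$, such that $\sup_A|u_m|>\lambda$. By Remez' inequality, $M>c\lambda$ on at least half of each of them, with $c\sim1$. Hence $\|Y_N\|_1\lesssim\|M\|_1$. Let $W_n$ be the smallest integer power of $2$ that is at least $\max(Y_n,\|M\|_1)$. Then $W_n$ is nondecreasing in $n$ and constant on the atoms of $\cF_n$, and
\[
|u_{n-1}|,|u_n|\leq W_n,\qquad w:=\int W_N\lesssim\|M\|_1.
\]

Put $\Sigma:=\sum_{n=0}^N\int g_n^2/W_n<\infty$. The Cauchy--Schwarz inequality gives $\|S\|_1\leq(w\Sigma)^{1/2}$, so it is enough to prove $\Sigma\lesssim w$. We use $g_n^2=u_n^2-u_{n-1}^2-2u_{n-1}g_n$. Summation by parts gives
\begin{align*}
\sum_{n=0}^N\frac{u_n^2-u_{n-1}^2}{W_n}&=\frac{u_N^2}{W_N}+\sum_{n<N}u_n^2\frac{W_{n+1}-W_n}{W_nW_{n+1}}\\
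&\leq W_N+\sum_{n<N}(W_{n+1}-W_n)\leq2W_N.
\end{align*}
For the mixed terms, fix $\delta$ and $x'$ as in \eqref{eq:fibre}. The splines $v_\nu=u_{n_\nu-1}(\cdot,x')$, the coefficients $a_\nu(x')$ and the weights $W_{n_\nu}(\cdot,x')$ satisfy the assumptions of Lemma \ref{lem:weight}. We integrate its conclusion in $x'$, use the Cauchy--Schwarz inequality and sum over $\delta$ to obtain
\[
\sum_{n=1}^N\Big|\int\frac{u_{n-1}g_n}{W_n}\Big|\lesssim w+(w\Sigma)^{1/2}.
\]
Thus $\Sigma\lesssim w+(w\Sigma)^{1/2}$, which implies $\Sigma\lesssim w$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item[(a)] For $1<p<\infty$, every orthonormal tensor spline system is an unconditional basic sequence in $L^p(I^d)$, with a constant depending only on $p$, $k$ and $d$. It is a basis if the knots are dense in each coordinate.
\item[(b)] For every filtration, standard or not, the square function
\[
\Big(|P_0f|^2+\sum_{n\geq1}|P_nf-P_{n-1}f|^2\Big)^{1/2}
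\]
is of weak type $(1,1)$, with a constant depending only on $k$ and $d$.
\item[(c)] If $d=1$, $k\geq2$ and the knots are dense, then a series $\sum a_\ell\varphi_\ell$ converges unconditionally in $L^1$ if and only if $\sup_L|\sum_{\ell\leq L}a_\ell\varphi_\ell|$ is integrable.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Finite multipliers with $|\varepsilon_\ell|\leq1$ are self-adjoint contractions on $L^2$. Combine Theorem \ref{thm:weak} with Marcinkiewicz interpolation and duality. Dense knots make $\bigcup\cS_n$ dense in $L^p$.

(b) Insert the knots one at a time, and apply Theorem \ref{thm:weak} with independent random signs, one for each of finitely many original steps. At each point, the Paley--Zygmund inequality shows that the random sum is at least half of the corresponding square function in absolute value, with probability bounded below by an absolute constant. Fubini's theorem and monotone convergence finish the proof.

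(c) By \cite[Section 4, (A)$\Leftrightarrow$(B)]{GKKP}, unconditional convergence in $L^1$ is equivalent to integrability of the square function. Now apply Theorem \ref{thm:davis}.
\end{proof}

\end{document}
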